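\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Rrr}{{\mathbb R}}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Perfect shellings and balanced orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A shelling of a polytope is perfect if every facet meets its
predecessors in an order which begins a shelling of that facet.
Kalai asked whether every polytope has a perfect shelling.
We show the answer is no.
As in the theory of balanced digraphs,
we first replace the linear order on the facets
by a relation which need not be transitive.
A Ramsey theorem for orientations of polytope graphs
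shows that even this relaxed problem can be unsolvable.
We then construct, in every dimension $d \geq 4$,
simple polytopes all of whose shellings
fail to be perfect at a positive proportion of the facets.
\end{abstract}

\maketitle

\section{Introduction}

Shellability is a basic inductive tool in the study of convex polytopes.
Bruggesser and Mani~\cite{Bruggesser_Mani} proved that the boundary
of every polytope is shellable.
Their theorem underlies
McMullen's proof of the upper bound theorem~\cite{McMullen},
the chain-lexicographic shellings of face lattices
due to Bj\"orner and Wachs~\cite{Bjorner_Wachs},
and Stanley's proof that the ${\bf cd}$-index of a polytope
is non-negative~\cite{Stanley}.

The definition of a shelling $F_{1}, \ldots, F_{n}$ is recursive.
It asks that the ridges $F_{i} \cap F_{j}$ with $i < j$
can be arranged so as to begin a shelling of $F_{j}$.
These ridges already come with an order, namely that of the index~$i$,
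but the definition is free to ignore it.
The shelling is called {\em perfect} when this order always works.
Kalai asked whether every polytope has a perfect shelling.
The question is listed as open in
Ziegler's book~\cite[Exercise~8.9]{Ziegler},
together with positive answers for
cubes, polars of cyclic polytopes and three-dimensional polytopes.
For a simplicial polytope every shelling is perfect.
To our knowledge the general question has remained unanswered.

An earlier line of work shapes our approach.
It translates shellings into orientations of the graph
of the polar polytope in which every face has a unique source.
Kalai~\cite{Kalai} used such orientations to reconstruct
a simple polytope from its graph,
and Joswig, Kaibel and K\"orner~\cite{Joswig_Kaibel_Korner}
brought out the special role of the two-dimensional faces.

A related setting is the theory of balanced digraphs of
Ehrenborg and Readdy~\cite{Ehrenborg_Readdy}.
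They compare labels by an arbitrary relation instead of a linear order,
and they count falling paths alongside rising ones.
The first idea suggests a relaxed form of Kalai's question which
involves only local comparisons.
The second parallels the elementary fact that a polygon with one source has at most
two vertices where its orientation turns around,
no matter how many edges it has.
A polytope with many long polygons sharing edges
therefore leaves its orientations little freedom.

We answer Kalai's question negatively in two ways.
The relaxed problem has no solution for suitable polytopes
of every dimension $d \geq 36$.
The original problem has no solution for suitable simple polytopes
of every dimension $d \geq 4$.
In view of the three-dimensional case, the second bound is best possible.

The sections are arranged in the following way.
In Section~\ref{section_shellings}
we translate perfect shellings into conditions on sources
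and introduce locally perfect relations.
Section~\ref{section_forcing} contains the Ramsey theorem
(Theorem~\ref{theorem_forcing}).
It states that any orientation of a polytope given by
a linear functional is, up to reversal, unavoidable
in the faces of a suitable larger polytope.
In Section~\ref{section_relaxed} we apply it to an octahedron
and obtain the first answer; see Theorem~\ref{theorem_relaxed}.
In Section~\ref{section_simple} we restore transitivity
and prove Theorem~\ref{theorem_simple},
which gives the simple polytopes and bounds from below
the number of facets at which any shelling fails.
The last section lists some questions that remain.

\section{Shellings and relations}
\label{section_shellings}

In this section we fix terminology and extract the
consequences of perfection that we need.
For background on polytopes we refer to~\cite{Ziegler}.

Every ordering of the facets of a polytope of dimension at most one
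is a shelling.
For a polytope $P$ of higher dimension,
an ordering $F_{1}, \ldots, F_{n}$ of the facets is a {\em shelling} if
$F_{1}$ has a shelling and, for every $j > 1$, the set
$$ F_{j} \cap (F_{1} \cup \cdots \cup F_{j-1}) $$
is the union of a non-empty initial segment of a shelling of $F_{j}$.
Note that each facet of $F_{j}$ is equal to
$F_{i} \cap F_{j}$ for a unique index $i \neq j$.

\begin{definition}
A shelling $F_{1}, \ldots, F_{n}$ is {\em perfect at $F_{j}$}
if those intersections
$F_{1} \cap F_{j}, \ldots, F_{j-1} \cap F_{j}$
which are facets of $F_{j}$ form, in this order,
an initial segment of a shelling of $F_{j}$.
It is {\em perfect} if it is perfect at every facet.
\end{definition}

\begin{remark}
{\rm
One could demand more, for instance that the shellings
of the facets again be perfect,
or that the ridges $F_{i} \cap F_{j}$ with $i > j$ also appear in order.
Our negative results apply to all such stronger notions.
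}
\end{remark}

We work throughout with the polar polytope $Q$ of $P$.
An ordering of the facets of $P$ is a linear order
on the vertices of $Q$.
If the vertex $v$ corresponds to the facet $F$,
then the vertex figure $Q/v$ is combinatorially polar to $F$.
We identify the vertices of $Q/v$ with the neighbors of $v$.
For a face $H$ of $Q$ containing $v$,
the vertex figure $H/v$ is a face of $Q/v$.

A {\em tournament} on the vertices of $Q$ is a relation $\prec$
such that for distinct vertices $u$ and $w$ exactly one of
$u \prec w$ and $w \prec u$ holds.
A linear order is a transitive tournament.
Directing edges from $u$ to $w$ when $u \prec w$
orients the graph of every face $H$ and of every vertex figure $H/v$.
A {\em source} is a vertex with no incoming edge
and a {\em sink} is a vertex with no outgoing edge.

The following fact is standard.

\begin{lemma}
Order the vertices of $Q$ according to a shelling of $P$.
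Then every non-empty face $H$ of $Q$, including $Q$ itself,
has exactly one source.
\label{lemma_source}
\end{lemma}
\begin{proof}
We may assume that $P$ has dimension at least two.
The vertices of $H$ correspond to the facets of $P$ containing
a certain, possibly empty, face $G$.
The first of these facets gives a source.
Let $F_{j}$ be any other.
Then $G$ lies in $F_{j} \cap (F_{1} \cup \cdots \cup F_{j-1})$,
which is a non-empty union of ridges $F_{i} \cap F_{j}$ with $i < j$.
Since $G$ is a face, it lies in one of these ridges.
This ridge corresponds to an edge of $H$
entering the vertex associated with~$F_{j}$.
\end{proof}

\begin{lemma}
Order the vertices of $Q$ according to a shelling of $P$,
and suppose the shelling is perfect at the facet $F$
corresponding to the vertex~$v$.
Then for every face $H$ of $Q$ containing $v$,
at most one source of $H/v$ precedes~$v$.
\label{lemma_perfect}
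\end{lemma}
\begin{proof}
By assumption $F$ has a shelling which, viewed as an ordering
of the neighbors of $v$, starts with the neighbors preceding $v$
in their given order.
A source of $H/v$ which precedes $v$
is still a source with respect to this new ordering.
Now apply Lemma~\ref{lemma_source} to the polytope $F$
and the face $H/v$ of its polar.
\end{proof}

We now keep only the part of these lemmas that concerns polygons,
and we drop transitivity.

\begin{definition}
A tournament $\prec$ on the vertices of a polytope $Q$
is {\em locally perfect} if the following two conditions hold:
\begin{itemize}
\item[(i)]
Every two-dimensional face of $Q$ has at most one source.
\item[(ii)]
For every three-dimensional face $H$ and every vertex $v$ of $H$,
at most one source $w$ of the polygon $H/v$ satisfies $w \prec v$.
\end{itemize}
\label{definition_local}
\end{definition}

Lemmas~\ref{lemma_source} and~\ref{lemma_perfect} give the next corollary.

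\begin{corollary}
If a polytope has a perfect shelling, then its polar
has a locally perfect tournament.
\label{corollary_local}
\end{corollary}

\section{Forcing an orientation}
\label{section_forcing}

Our aim in this section is to show that condition~(i) of
Definition~\ref{definition_local} can by itself force a prescribed
orientation to appear on some face.

Consider a finite acyclic digraph whose edges are labeled by
elements of a set carrying an arbitrary relation.
A directed path is {\em rising} if each label on it is related to the next,
and {\em falling} if no label on it is related to the next.
The digraph is {\em balanced} if between any two vertices
there are equally many rising and falling paths of each length.
Ehrenborg and Readdy~\cite[Theorem~4.7]{Ehrenborg_Readdy}
proved that it suffices to check this for even lengths.
For a polygon their theorem takes the form of a familiar count.

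\begin{lemma}
Every orientation of the edges of a polygon $H$
has as many sources as sinks.
\label{lemma_balanced}
\end{lemma}
\begin{proof}
Give each edge of the Hasse diagram of the face lattice of $H$
its own label.
Declare the chain $\emptyset \subset v \subset e$ to be rising
when $e$ is directed away from $v$.
At each vertex $v$ declare exactly one of the two chains
$v \subset e \subset H$ to be rising,
taking $e$ to be an incoming edge whenever there is one.
Each interval of rank two then has one rising and one falling chain,
so the Hasse diagram is balanced.
Each source lies on exactly one rising maximal chain,
and no other vertex lies on any.
The same holds for sinks and falling maximal chains.
\end{proof}

Let $K$ be a $k$-dimensional polytope in $\Rrr^{k}$
and let $f$ be a linear functional.
Fix real numbers $t_{1} < \cdots < t_{m}$,
none of which is the value of $f$ at a vertex.
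An edge of $K$ {\em crosses} $t_{j}$ if $t_{j}$ lies between
the values of $f$ at its endpoints.
Call an edge {\em crossing} if it crosses some $t_{j}$.
Let $s$ be the number of pairs $(e,j)$ such that
the edge $e$ crosses~$t_{j}$,
plus the number of pairs $(v,j)$ such that
the vertex $v$ satisfies $t_{j} < f(v) < t_{j+1}$.

\begin{theorem}
Assume that the crossing edges of $K$ form a non-empty connected graph.
Then there is a polytope $X$ of dimension at most
$2 + (2s+1)(k+m-2)$ with the following property.
For every orientation of the graph of~$X$ with at most one source
in each two-dimensional face,
there is an affine isomorphism from $K$ to a face of $X$
under which the crossing edges are
either all directed by increasing $f$
or all directed by decreasing $f$.
\label{theorem_forcing}
\end{theorem}
\begin{proof}
We first attach to $K$ unbounded polygons which tie
the crossing edges together.
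For $z \in \Rrr^{m}$ write $|z| = z_{1} + \cdots + z_{m}$ and set
$$
 Y = \{(q,z) \in \Rrr^{k} \times \Rrr^{m} \: : \:
          z_{1}, \ldots, z_{m} \geq 0, \:\: q \in (1+|z|) K \} .
$$
This is a polyhedron, since a facet inequality $\alpha(p) \leq \beta$
of $K$ becomes the inequality $\alpha(q) \leq \beta (1+|z|)$.
Its non-empty faces are the sets
$$
 Y(F,J) = \{(q,z) \in Y \: : \:
          q \in (1+|z|) F, \:\: z_{j} = 0 \text{ for } j \notin J \} ,
$$
where $F$ is a non-empty face of $K$ and $J \subseteq \{1, \ldots, m\}$.
We identify $K$ with the face $Y(K,\emptyset)$.
Let $\Sigma$ be the set of the following $s$ two-dimensional faces:
the faces $Y(e,\{j\})$ where $e$ crosses $t_{j}$,
and the faces $Y(v,\{j,j+1\})$ where $t_{j} < f(v) < t_{j+1}$.
The boundary of each is a path consisting of two rays
and at most one bounded edge, and its vertices lie in $K$.

For $\delta > 0$ define a linear map to the plane by
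$$
 \pi(q,z) = \Bigl( \delta \bigl(f(q) - \sum_{j} t_{j} z_{j}\bigr), \:
                   \delta^{2} |z| \Bigr) .
$$
When $q = (1+|z|)p$, the first coordinate is
$\delta f(p) + \delta \sum_{j} z_{j} (f(p) - t_{j})$.
It follows that $\pi$ is injective on each $\sigma \in \Sigma$ and that
\begin{equation}
 \pi(\sigma) = \{(x,y) \: : \: y \geq 0, \:\:
       \delta \alpha - \gamma y/\delta \leq x \leq
       \delta \alpha' + \gamma' y/\delta \} ,
\label{equation_image}
\end{equation}
where $\alpha \leq \alpha'$ and $\gamma, \gamma' > 0$
do not depend on $\delta$.
Thus as $\delta$ tends to zero, the set $\pi(K)$ shrinks to the origin,
while any given compact subset of the open upper half-plane
eventually lies in the interior of $\pi(\sigma)$.
Direct every edge of $\sigma$, bounded or not,
by increasing first coordinate of $\pi$.
We call this the {\em reference orientation}.
It makes the boundary of $\sigma$ a directed path,
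and on edges of $K$ it is the orientation by increasing $f$.

Next we construct $X$.
Let $N = 2s+1$ and fix a regular $N$-gon in the plane.
Let $\pi_{i}$ be $\pi$ followed by a rigid motion which takes
the origin to the midpoint of the $i$th side,
and the upper half-plane to the half-plane that is bounded by the line
of this side and contains the $N$-gon.
Choose $\delta$ so small that the sets $\pi_{i}(K)$ are pairwise disjoint and
\begin{equation}
 \pi_{i}(K) \subseteq \interior \pi_{j}(\sigma)
 \quad \text{ for all } i \neq j \text{ and all } \sigma \in \Sigma .
\label{equation_interior}
\end{equation}
Define
$$
 X = \{(y_{1}, \ldots, y_{N}) \in Y^{N} \: : \:
         \pi_{1}(y_{1}) = \cdots = \pi_{N}(y_{N}) \} .
$$
The common value $\pi_{i}(y_{i})$ lies in the $N$-gon.
This bounds $|z|$ in each factor, so $X$ is a polytope.
It is cut out of $Y^{N}$ by $2(N-1)$ independent equations,
which gives the dimension bound.
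The intersection of $X$ with any product of faces of $Y$ is a face of $X$.

Let $\sigma = (\sigma_{1}, \ldots, \sigma_{N}) \in \Sigma^{N}$.
The face $X(\sigma) = X \cap (\sigma_{1} \times \cdots \times \sigma_{N})$
is affinely isomorphic to $\bigcap_{i} \pi_{i}(\sigma_{i})$.
For an index $i$ and a face $\Phi$ of $Y$ put
$$
 \Phi[i,\sigma] = X \cap (\sigma_{1} \times \cdots \times \sigma_{i-1}
        \times \Phi \times \sigma_{i+1} \times \cdots \times \sigma_{N}) .
$$
Observe that this face does not depend on $\sigma_{i}$.
Projection to the $i$th factor identifies it with the set of
$y \in \Phi$ such that $\pi_{i}(y) \in \pi_{j}(\sigma_{j})$
for all $j \neq i$.
By~\eqref{equation_interior} this set is all of $\Phi$
when $\Phi$ is a face of $K$.
When $\Phi$ is an unbounded edge, it is an initial segment
of positive length.
Hence $X(\sigma)$ is a polygon, and
$\Phi \longmapsto \Phi[i,\sigma]$ carries the boundary of $\sigma_{i}$
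to a path in the boundary of~$X(\sigma)$.
The vertices of $\sigma_{1}, \ldots, \sigma_{N}$ are sent to
pairwise distinct vertices of $X(\sigma)$,
because the sets $\pi_{i}(K)$ are disjoint.

Now fix an orientation of the graph of $X$ as in the statement.
Call the pair $(i,\sigma)$ {\em broken} if $v[i,\sigma]$ is a source
or a sink of $X(\sigma)$ for some vertex $v$ of $\sigma_{i}$.
By Lemma~\ref{lemma_balanced} the polygon $X(\sigma)$
has at most one source and at most one sink.
So there are at most $2 s^{N}$ broken pairs.
The number of ways to choose an index $i$
together with all the faces $\sigma_{j}$ for $j \neq i$
is $N s^{N-1} > 2 s^{N}$.
Therefore we can make one such choice for which $(i,\sigma)$
is unbroken for every $\sigma_{i} \in \Sigma$.

With this choice fixed, the face $K[i,\sigma]$ is a copy of $K$.
Pull the orientation of $X$ back along $\Phi \longmapsto \Phi[i,\sigma]$.
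The boundary of every face in $\Sigma$ becomes a directed path.
It thus agrees with the reference orientation on all its edges or on none,
and we call the face positive or negative accordingly.
Two faces in $\Sigma$ sharing an edge, bounded or not, have the same sign.

It remains to show that two crossing edges $e$ and $e'$ with a
common vertex $v$ receive the same sign.
Suppose $f$ increases from $v$ along both.
Then both cross the smallest level $t_{j}$ above $f(v)$,
and the faces $Y(e,\{j\})$ and $Y(e',\{j\})$ share the ray $Y(v,\{j\})$.
The case when $f$ decreases along both is symmetric.
Otherwise we may assume that $e$ crosses~$t_{j}$ and $e'$ crosses $t_{j+1}$,
where $t_{j} < f(v) < t_{j+1}$.
Then $Y(v,\{j,j+1\})$ shares a ray with each of
$Y(e,\{j\})$ and $Y(e',\{j+1\})$.
Since the crossing edges form a connected graph, the theorem follows.
\end{proof}

\begin{remark}
{\rm
If $f$ takes distinct values on the vertices of $K$,
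we may put a level between any two consecutive values.
Every edge is then crossing, and Theorem~\ref{theorem_forcing}
forces the entire orientation of $K$ up to reversal.
}
\end{remark}

\begin{remark}
{\rm
The polytope $X$ is a fiber product over a polygon.
The model for this construction is the wedge product of
R\"orig and Ziegler~\cite{Rorig_Ziegler},
which also has many large polygonal faces sharing edges.
}
\end{remark}

\section{The relaxed problem}
\label{section_relaxed}

We are now ready to give the first answer to Kalai's question.

\begin{theorem}
For every $d \geq 36$ there is a $d$-dimensional polytope
with no locally perfect tournament.
Its polar has no perfect shelling.
\label{theorem_relaxed}
\end{theorem}
\begin{proof}
Let $K$ be the convex hull of the six points
$$
 p_{\pm} = (\pm 1, 0, -1), \qquad
 q_{\pm} = (0, \pm 1, 1), \qquad
 r_{\pm} = (0, 0, \pm 3) .
$$
Each of the eight inequalities
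$\pm 4x \pm 2y + z \leq 3$ and $\pm 2x \pm 4y - z \leq 3$
is valid on $K$ and is tight at exactly one point from each pair.
Hence $K$ is an octahedron in which the three pairs are antipodal.
Take $f = z$, $m = 1$ and $t_{1} = 0$.
The crossing edges are the four edges $p_{\pm} q_{\pm}$,
the two edges $p_{\pm} r_{+}$ and the two edges $r_{-} q_{\pm}$.
They form a connected graph and $s = 8$.
Theorem~\ref{theorem_forcing} gives a polytope $X$
of dimension at most $2 + 17 \cdot 2 = 36$.
By taking pyramids we obtain a $d$-dimensional polytope $Q$
having $X$ as a face.

Suppose that $\prec$ is a locally perfect tournament on $Q$.
By condition~(i) of Definition~\ref{definition_local},
some face of $Q$ is a copy of $K$ in which the crossing edges
all point upward or all point downward.
In the first case both $p_{+}$ and $p_{-}$ precede
each of $q_{+}$, $q_{-}$ and $r_{+}$.
The vertex figure $K/r_{+}$ is the quadrilateral
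with vertices $p_{+}, q_{+}, p_{-}, q_{-}$ in cyclic order.
So it has two sources which precede $r_{+}$,
contrary to condition~(ii).
In the second case $q_{+}$ and $q_{-}$ are sources of $K/r_{-}$
which precede $r_{-}$, and we reach the same contradiction.
The last assertion follows from Corollary~\ref{corollary_local}.
\end{proof}

\section{Simple polytopes}
\label{section_simple}

For a linear order there is a shorter route to two sources,
because every set of vertices has a smallest and a second smallest element.
This lowers the dimension to four.

\begin{theorem}
Let $d \geq 4$ and $M \geq 2$ be integers and set
$$ c_{d} = d + 2 + d \, (2^{d-1} + 1 - d) . $$
There is a simple $d$-dimensional polytope with $c_{d} M$ facets
such that every shelling of it fails to be perfect
at $M-1$ or more facets.
\label{theorem_simple}
\end{theorem}

We identify the faces of a simplicial polytope with their vertex sets.
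Two neighbors $u$ and $w$ of a vertex $v$ are then adjacent
in the vertex figure at $v$ exactly when $\{u,v,w\}$ is a face.
A {\em missing triangle} is a set of three pairwise adjacent vertices
which is not a face.
The proof of the theorem rests on the following building block.

\begin{lemma}
For $d \geq 4$ there is a simplicial $d$-dimensional polytope $G$
with $2^{d-1} + 1$ vertices and a distinguished vertex $a$
such that every other vertex lies in a missing triangle together with $a$.
\label{lemma_block}
\end{lemma}
\begin{proof}
Let $k = d-1 \geq 3$ and let $c$ be the center of the cube $[0,1]^{k}$.
For $\varepsilon \in \{0,1\}^{k}$ let $|\varepsilon|$
be the sum of its coordinates.
Let $G_{0} \subseteq \Rrr^{k} \times \Rrr$ be the convex hull of the points
$$
 p_{\varepsilon} = (\varepsilon, -|\varepsilon|^{2})
 \qquad \text{ and } \qquad
 a = (c, k^{3}) .
$$

We first check that each segment $a p_{\varepsilon}$ is an edge.
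Let $\ell$ be the affine function on $\Rrr^{k}$ whose value at a vertex
of the cube is its Hamming distance from~$\varepsilon$.
Then $\ell(c) = k/2$.
The affine function
$$
 (x,y) \longmapsto
 \ell(x) - \frac{k}{2(k^{3} + |\varepsilon|^{2})} \, (y + |\varepsilon|^{2})
$$
vanishes at $a$ and at $p_{\varepsilon}$.
It is at least $1/2$ at each of the remaining points,
since there $\ell(x) \geq 1$ and $y + |\varepsilon|^{2} \leq k^{2}$.

Given $\varepsilon$, two of its coordinates are equal.
Let $\varepsilon'$ be obtained by changing both,
and let $\eta$ and $\eta'$ be obtained by changing one of them.
These four points span a square face of the cube which does not contain $c$.
The part of $G_{0}$ lying over this square is a face of $G_{0}$,
namely the convex hull of
$p_{\varepsilon}$, $p_{\varepsilon'}$, $p_{\eta}$ and~$p_{\eta'}$.
Let $\mu$ be the midpoint of $p_{\varepsilon} p_{\varepsilon'}$,
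let $\mu'$ be the midpoint of $p_{\eta} p_{\eta'}$,
and let $e$ be the last unit vector.
As $|\varepsilon|^{2} + |\varepsilon'|^{2} - |\eta|^{2} - |\eta'|^{2} = 2$,
we have $\mu' = \mu + e$.
Hence this face is a tetrahedron,
and $p_{\varepsilon} p_{\varepsilon'}$ is an edge of $G_{0}$.

Since $c$ is interior to the cube, there is an interior point $g$ of $G_{0}$
lying over~$c$.
Write $a = g + \lambda e$ with $\lambda > 0$. Then
$$
 \frac{\lambda \mu + a}{\lambda + 1} = \frac{\lambda \mu' + g}{\lambda + 1} .
$$
The left-hand side lies in the triangle $a p_{\varepsilon} p_{\varepsilon'}$
and the right-hand side lies in the interior of $G_{0}$.

Finally, perturb the points slightly into general position
and let $G$ be their convex hull.
Under a small enough perturbation the edges found above remain edges,
and the triangles $a p_{\varepsilon} p_{\varepsilon'}$
still meet the interior.
They are therefore missing triangles of the simplicial polytope $G$.
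\end{proof}

Recall the {\em connected sum} of two simplicial $d$-dimensional polytopes.
One chooses a facet of each, identifies the vertices of these facets
by any bijection, and removes the common facet.
The resulting complex is again the boundary of a simplicial polytope;
see~\cite[Section~3.2]{Richter-Gebert}.
{\em Stacking} a vertex on a facet is the connected sum with a simplex.

To {\em fill} a facet $\Delta$ of a simplicial polytope we proceed as follows.
Stack a new vertex $x$ on $\Delta$.
This creates the $d$ facets
$\Delta_{r} = (\Delta - \{r\}) \cup \{x\}$ for $r \in \Delta$.
Choose a permutation $\tau$ of $\Delta$ without fixed points.
For each $r \in \Delta$, form the connected sum with a copy of $G$
along $\Delta_{r}$ and a facet of $G$ containing the distinguished vertex,
so that the distinguished vertex is identified with $\tau(r)$.
Let $I(\Delta)$ be the set of the $1 + d(2^{d-1} + 1 - d)$ new vertices.
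All neighbors of a vertex in $I(\Delta)$ lie in $\Delta \cup I(\Delta)$.

\begin{proposition}
Let $Q$ be obtained from a simplicial $d$-dimensional polytope
by filling some of its facets, among them $\Delta$.
Order the vertices of~$Q$ linearly
and assume that $I(\Delta)$ contains no source of $Q$.
Then there is a vertex $q \in \Delta \cup I(\Delta)$ such that
$Q/q$ has two sources preceding $q$.
\label{proposition_fill}
\end{proposition}
\begin{proof}
Let $a$ be the smallest vertex of $\Delta \cup I(\Delta)$.
If $a$ belonged to $I(\Delta)$, it would be a source of $Q$.
Hence $a = \tau(r)$ for some $r \in \Delta$.
Let $G$ denote the copy attached along $\Delta_{r}$.
Its distinguished vertex $a$ is its smallest vertex.
Let $p$ be its second smallest vertex.
By Lemma~\ref{lemma_block} there is a missing triangle $\{a,p,q\}$ of $G$,
and necessarily $a < p < q$.

Since $\Delta_{r}$ is a face of $G$ containing $a$,
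at least one of $p$ and $q$ lies outside~$\Delta_{r}$.
Consequently every face of $Q$ containing both $p$ and $q$ is a face of $G$.
Any neighbor of $p$ in $Q/q$ is thus a vertex of $G$ different from $a$,
and so is larger than $p$.
This shows that $p$ is a source of $Q/q$.
The smallest neighbor of $q$ in $Q$ is also a source of $Q/q$.
It is at most $a$, so it differs from $p$ and precedes $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_simple}.]
Begin with the $d$-dimensional simplex on the vertices $1, \ldots, d+1$.
For $i = d+2, \ldots, (d+1)M$ in turn,
stack the vertex $i$ on the facet $\{i-d, \ldots, i-1\}$.
Cut the vertex set into $M$ blocks of $d+1$ consecutive integers.
Deleting the second element from a block leaves a facet.
Indeed, this set is a facet as soon as its largest vertex is present,
and it is never stacked upon because it is not an interval.
We thus have $M$ pairwise disjoint facets.
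Fill all of them and call the result $Q$.
This simplicial polytope has $c_{d} M$ vertices,
so its polar $P$ is a simple polytope with $c_{d} M$ facets.

Order the vertices of $Q$ according to a shelling of $P$.
By Lemma~\ref{lemma_source} the polytope $Q$ has only one source.
Hence Proposition~\ref{proposition_fill} applies to
at least $M-1$ of the filled facets $\Delta$.
The sets $\Delta \cup I(\Delta)$ are pairwise disjoint,
so it produces $M-1$ distinct vertices $q$.
By Lemma~\ref{lemma_perfect} with $H = Q$,
the shelling is not perfect at any of the corresponding facets of $P$.
\end{proof}

Taking $M = 2$ we obtain the following.

\begin{corollary}
For every $d \geq 4$ there is a simple $d$-dimensional polytope
with no perfect shelling.
For $d = 4$ there is one with $52$ facets.
\end{corollary}

\begin{remark}
{\rm
If one wants only a single failure, the argument of
Proposition~\ref{proposition_fill} can be applied
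to the first two vertices of the whole ordering,
which are adjacent by Lemma~\ref{lemma_source}.
It shows that the polar of a simplicial polytope has no perfect shelling
whenever every edge lies in a missing triangle.
For a neighborly four-dimensional polytope this condition says that
there is no universal edge.
Bokowski and Sturmfels~\cite{Bokowski_Sturmfels}
found such a polytope with ten vertices,
so its polar is a smaller example in dimension four.
Theorem~\ref{theorem_simple} does not depend on their construction,
and it shows that the obstruction is not confined
to the first steps of a shelling.
}
\end{remark}

\section{Concluding remarks}

The examples of Section~\ref{section_simple} depend on missing triangles.
Does every simple polytope whose polar is a flag complex
have a perfect shelling?
The same question can be asked for zonotopes and for cubical polytopes.

For simple polytopes, perfection restricts how the vertices of the polar
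can be removed one at a time.
This resembles the vertex decomposability of
Provan and Billera~\cite{Provan_Billera},
which is known to fail for some simplicial polytopes;
see Klee and Kleinschmidt~\cite{Klee_Kleinschmidt}.
It would be of interest to know the precise relation
between the two properties,
and the complexity of deciding whether a simple four-dimensional polytope
has a perfect shelling.

We have not determined the least dimension of a polytope without
a locally perfect tournament.
The bound $36$ of Theorem~\ref{theorem_relaxed}
comes from the number of factors in the fiber product
and is unlikely to be sharp.
More generally, can the dimension of $X$ in Theorem~\ref{theorem_forcing}
be bounded in terms of the dimension of $K$ alone?

Finally, Theorem~\ref{theorem_simple} shows that in dimension four
a proportion of the facets approaching $1/26$
can be forced to be imperfect.
What is the largest such proportion in dimension $d$,
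and does it stay bounded away from zero as $d$ grows?

\newcommand{\journal}[6]{{\sc #1,} #2, {\it #3} {\bf #4} (#5), #6.}
\newcommand{\book}[4]{{\sc #1,} ``#2,'' #3, #4.}

\end{document}
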